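\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbb P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\linf}{\ell_\infty}

\title{Embeddings into $\ell_\infty$ and the unit ball of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the unit ball of a Banach space decides if the space embeds nonlinearly into $\linf$. We construct, in ZFC, a Banach space $X$ whose ball is uniformly homeomorphic to the ball of a subspace of $\linf$, although $X$ has no Lipschitz, uniform or coarse embedding into $\linf$. The homeomorphism of the balls can have any prescribed concave modulus weaker than the Lipschitz one.

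The space $X$ is a twisted sum of $c_0(\omega_1)$ and a subspace of $\linf$, so nonlinear embeddability into $\linf$ is not a three-space property. We also show that among $C(K)$ spaces the ball does decide embeddability, while the three-space property still fails.
\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is a \emph{Lipschitz} (\emph{uniform}) \emph{embedding} if it is injective and both the map and its inverse are Lipschitz (uniformly continuous). A map $f$ between Banach spaces is a \emph{coarse embedding} if $\|f(x)-f(y)\|$ stays bounded when $\|x-y\|$ does, and tends to infinity when $\|x-y\|$ does.

Every separable Banach space is isometric to a subspace of $\linf$. For nonseparable spaces, linear and nonlinear embeddability into $\linf$ differ. There is no bounded linear injection of $c_0(\omega_1)$ into $\linf$, yet $c_0(\fc)$ Lipschitz embeds into $\linf$ by a theorem of Aharoni and Lindenstrauss \cite{AL78}. Kalton \cite{Ka11} extended their theorem to all spaces with an unconditional basis of size at most $\fc$. In the other direction, he proved that neither $C[0,\omega_1]$ nor $\linf/c_0$ embeds uniformly into $\linf$. See \cite[Section 5]{GLZ14} for a survey and Candido, C\'uth and Vejnar \cite{CCV} for related results.

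Kalton also showed that, for a Banach space $X$, Lipschitz, uniform and coarse embeddability into $\linf$ are equivalent \cite[Theorem 5.3]{Ka11}. Braga \cite{Br} added two formally weaker conditions to this list. We may therefore use a single name.

\begin{mydef}
A Banach space is \emph{embeddable} if it admits a Lipschitz embedding into $\linf$.
\end{mydef}

All these equivalent conditions involve maps defined on the whole of $X$. However, Kalton's proof that $C[0,\omega_1]$ is not embeddable uses only the unit ball. This leaves the following problem, which to our knowledge has remained open.

\begin{question}\label{q:1}
Suppose that the unit ball $B_X$ embeds uniformly into $\linf$. Is $X$ embeddable?
\end{question}

For Hilbert space as the target the answer is negative: the balls of $\ell_p$ and $\ell_2$ are uniformly homeomorphic, while $\ell_p$ does not embed coarsely into $\ell_2$ for $p>2$, see \cite{JR06}. The targets $c_0(\Gamma)$ are much closer to $\linf$, and for them the answer is positive. H\'ajek, Johanis and Schlumprecht \cite[Theorem 14]{HJS} proved that $X$ Lipschitz embeds into some $c_0(\Gamma)$ as soon as $B_X$ embeds uniformly into some $c_0(\Gamma)$.

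Being isomorphic to a subspace of $\linf$ is a three-space property, because $\linf$ is injective. The nonlinear counterpart of this fact turns out to be tied to Question \ref{q:1}.

\begin{question}\label{q:2}
Suppose that a closed subspace $Y$ of $X$ and the quotient $X/Y$ are embeddable. Is $X$ embeddable?
\end{question}

Section \ref{sec:2} collects the facts on nonlinear maps that we need. In section \ref{sec:3} we attach countable subsets of $\omega_1$ to certain subsets of $\omega$, and in section \ref{sec:4} we prove a partition theorem for the resulting structure. The counterexample is built in section \ref{sec:5}, and section \ref{sec:6} deals with spaces of continuous functions.

We prove the following, with no additional set-theoretic axioms.

\begin{enumerate}
\item The answer to Question \ref{q:1} is negative. There is a non-embeddable space $X$ such that $B_X$ is homeomorphic to the ball of a subspace of $\linf$ by a map which, together with its inverse, is H\"older of every exponent less than $1$. Any gauge in the sense of Definition \ref{2:2} can serve as the modulus (Theorem \ref{5:1}), but the Lipschitz modulus cannot (Lemma \ref{2:4}).
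\item The answer to Question \ref{q:2} is negative, even if $Y=c_0(\omega_1)$ and $X/Y$ is isometric to a subspace of $\linf$ (Corollary \ref{5:5}). No separable $Y$ would do (Lemma \ref{2:5}).
\item For $C(K)$ spaces the answer to Question \ref{q:1} is positive (Theorem \ref{6:1}), and the answer to Question \ref{q:2} is still negative (Theorem \ref{6:2}).
\end{enumerate}

Several of the tools have earlier sources. The use of interlacing sequences against embeddings is due to Kalton \cite{Ka07,Ka11}. Quotient maps having H\"older but no Lipschitz sections on the ball were studied by him in \cite{Ka04}. The tree of section \ref{sec:3} is a labelled relative of the trees of Balcar, Pelant and Simon \cite{BPS80}, and the diagonalization in section \ref{sec:4} iterates the fusion argument familiar from Mathias \cite{Ma77}. What we add is a partition theorem in which subsets of $\omega$ interlace exactly, rather than modulo finite sets, while the attached subsets of $\omega_1$ fail to interlace at one point. The exact interlacing lets the quotient live in $\linf$, and the exceptional point carries the obstruction.

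\section{Preliminaries}\label{sec:2}

All Banach spaces are real, and finite direct sums carry the maximum norm. An ordinal is identified with the set of its predecessors. We write $A\sub^*B$ if $A\sm B$ is finite, and $A=^*B$ if $A\sub^*B\sub^*A$.

For a map $f$ from a Banach space $X$ to $\linf$ and $s,t>0$ put
\begin{align*}
\overline m_f(s)&=\sup\{\|f(x)-f(y)\|: \|x-y\|\le s\},\\
\underline m_f(t)&=\inf\{\|f(x)-f(y)\|: \|x-y\|=t\}.
\end{align*}
If $f$ is a uniform embedding then $\overline m_f(s)<\underline m_f(1)$ for small $s$. If $f$ is a coarse embedding then $\overline m_f(1)<\underline m_f(t)$ for large $t$.

Let $M$ be a metric space with a base point $0$. The Lipschitz-free space $\cF(M)$ is a Banach space with an isometric map $\delta\colon M\to\cF(M)$, $\delta(0)=0$, whose range has dense linear span. Every Lipschitz map $H$ from $M$ to a Banach space with $H(0)=0$ has the form $H=L\circ\delta$ for a unique operator $L$, and $\|L\|$ is the Lipschitz constant of $H$; see \cite{GK03}. If $0\in M\sub\linf$ then $\cF(M)$ is linearly isometric to a subspace of $\linf$. This is due to Kalton \cite[Proposition 5.1]{Ka11}; another proof is given in \cite{CCV}.

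We need the theorem of Aharoni and Lindenstrauss \cite{AL78} in a homogeneous form.

\begin{lemma}\label{2:1}
There is a positively homogeneous bijection from $c_0(\omega_1)$ onto a closed subspace $J$ of $\linf$ which is Lipschitz and has a Lipschitz inverse.
\end{lemma}

\begin{proof}
Let $\{E_\xi:\xi<\omega_1\}$ be an almost disjoint family of infinite subsets of $\omega$. The assignment $e_\xi\mapsto\chi_{E_\xi}+c_0$ extends to a linear isometry $U$ of $c_0(\omega_1)$ into $\linf/c_0$. Let $J\sub\linf$ be the preimage of its range. With $\sup\emptyset=0$, put
\[\rho(y)(k)=\sup\{y^+(\xi):k\in E_\xi\}-\sup\{y^-(\xi):k\in E_\xi\}.\]
The map $\rho$ is positively homogeneous and $2$-Lipschitz. We have $\rho(y)+c_0=Uy$ for finitely supported $y$, and hence for all $y$. So $(u,y)\mapsto u+\rho(y)$ is a bijection of the required kind from $c_0\oplus c_0(\omega_1)$ onto $J$. Its domain is linearly isometric to $c_0(\omega_1)$.
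\end{proof}

\begin{mydef}\label{2:2}
A \emph{gauge} is a continuous, concave, nondecreasing function $\theta\colon[0,\infty)\to[0,\infty)$ with $\theta(0)=0$, $\theta(1)=1$ and $\lim_{t\to0^+}\theta(t)/t=\infty$. A map $f$ is \emph{$\theta$-continuous} if $\|f(x)-f(y)\|\le C\theta(\|x-y\|)$ for some constant $C$ and all $x,y$ in its domain. A \emph{$\theta$-homeomorphism} is a $\theta$-continuous bijection with a $\theta$-continuous inverse.
\end{mydef}

By concavity, $\theta(t)/t$ is nonincreasing. Hence $\theta(Ct)\le C\theta(t)$ for $C\ge1$, and $t\le2\theta(t)$ for $t\le2$. A positively homogeneous map which is $\theta$-continuous on the unit ball is $\theta$-continuous on every bounded set. For the gauge equal to $t\log(e/t)$ on $(0,1]$ and to $1$ afterwards, $\theta$-continuous maps are H\"older of every exponent less than $1$.

\begin{lemma}\label{2:3}
Let $\Theta\colon V\to V'$ be a positively homogeneous bijection between Banach spaces. If $\Theta$ and $\Theta^{-1}$ are $\theta$-continuous on the unit balls then $B_V$ and $B_{V'}$ are $\theta$-homeomorphic.
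\end{lemma}

\begin{proof}
By homogeneity there is $C$ such that $\lambda(v)=\|v\|/\|\Theta v\|$ lies in $[1/C,C]$ for all $v\ne0$. Put $\widetilde\Theta v=\lambda(v)\Theta v$ and $\widetilde\Theta 0=0$. This is a norm-preserving bijection, and its inverse is obtained from $\Theta^{-1}$ by the same formula. For nonzero $v,v'$ we have
\begin{align*}
\|\widetilde\Theta v-\widetilde\Theta v'\|
&\le\lambda(v)\|\Theta v-\Theta v'\|+\big|\lambda(v)\|\Theta v'\|-\|v'\|\big|\\
&\le2C\|\Theta v-\Theta v'\|+\|v-v'\|.
\end{align*}
The final estimate is trivial if $v$ or $v'$ is zero. So $\widetilde\Theta$ is $\theta$-continuous on $B_V$, and the same argument applies to its inverse.
\end{proof}

The next two lemmas are routine. They show what a counterexample to Question \ref{q:1} or \ref{q:2} must avoid.

\begin{lemma}\label{2:4}
If $B_X$ Lipschitz embeds into $\linf$ then $X$ is embeddable.
\end{lemma}

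\begin{proof}
Take a Lipschitz embedding $f$ of $B_X$ with $f(0)=0$, and extend it to a Lipschitz map on $X$ by composing with the radial retraction. Then $x\mapsto(kf(x/k))_{k\ge1}$ is a Lipschitz embedding of $X$ into $\linf(\linf)=\linf$.
\end{proof}

\begin{lemma}\label{2:5}
If $Y\sub X$ is isomorphic to a subspace of $\linf$ and $X/Y$ is embeddable then $X$ is embeddable.
\end{lemma}

\begin{proof}
Extend an isomorphic embedding of $Y$ to an operator $T\colon X\to\linf$, and let $\pi\colon X\to X/Y$ be the quotient map. Every $v\in X$ is within $2\|\pi v\|$ of an element of $Y$. This gives $\|v\|\le C(\|Tv\|+\|\pi v\|)$ with $C$ independent of $v$. If $f$ is a Lipschitz embedding of $X/Y$ then $x\mapsto(Tx,f(\pi x))$ is a Lipschitz embedding of $X$.
\end{proof}

\section{Subsets of $\omega$ and subsets of $\omega_1$}\label{sec:3}

\begin{lemma}\label{3:1}
There are a nonempty family $\cA$ of infinite subsets of $\omega$, closed under finite modifications, and a map $\Phi$ from $\cA$ to the countable subsets of $\omega_1$, with the following properties.
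\begin{enumerate}[(i)]
\item If $A,B\in\cA$ and $A\sub^*B$ then $\Phi(B)\sub^*\Phi(A)$.
\item Let $B_0\supseteq B_1\supseteq\ldots$ belong to $\cA$, and let $a\sub\omega_1$ be a countable set with $\Phi(B_m)\sub^*a$ for every $m$. Then there is $B\in\cA$ such that $\Phi(B)=a$, $B\sub B_0$, and $B\sm(m+1)\sub B_m$ for every $m\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of pairs $(g,a)$, where $g\in\omega^\omega$ and $a\sub\omega_1$ is countable. Then $|\Sigma|=\fc$. Call $S\sub\omega$ \emph{$g$-sparse} if $\min S\ge g(0)$, and $m'\ge g(m+1)$ whenever $m<m'$ are in $S$. Every infinite set has an infinite $g$-sparse subset.

For every sequence $\tau$ of elements of $\Sigma$ of countable ordinal length we define an infinite set $A_\tau\sub\omega$, by recursion on the length. Put $A_\emptyset=\omega$. Given $A_\tau$, take an almost disjoint family $\{C_e:e\in\Sigma\}$ of infinite subsets of $A_\tau$. For $e=(g,a)$ let $A_{\tau^\frown e}$ be an infinite $g$-sparse subset of $C_e$. If $\tau$ has limit length, the sets assigned to its proper initial segments form a countable $\sub^*$-decreasing family. Let $A_\tau$ be an infinite set almost contained in all of them.

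We have
\begin{equation}\label{eq:tree}
A_\tau\sub^*A_\sigma\quad\mbox{if and only if}\quad\sigma\sub\tau .
\end{equation}
Indeed, sufficiency is built into the recursion. If $\sigma$ and $\tau$ are incomparable then $A_\sigma\cap A_\tau$ is finite. If $\sigma$ extends some $\tau^\frown e$ then, for $e'\ne e$, the set $A_{\tau^\frown e'}$ is an infinite subset of $A_\tau$ almost disjoint from $A_\sigma$.

Call $\tau$ \emph{good} if it has a last entry $(g,a)$, and $a'\sub^*a$ for every entry $(g',a')$ of $\tau$. In that case write $a_\tau=a$. Let $\cA$ consist of all $B$ such that $B=^*A_\tau$ for some good $\tau$. This $\tau$ is unique by \eqref{eq:tree}, and we put $\Phi(B)=a_\tau$. If $\sigma\sub\tau$ are good then $a_\sigma\sub^*a_\tau$, so \eqref{eq:tree} gives (i).

For (ii), let $B_m=^*A_{\tau_m}$ with $\tau_m$ good. By \eqref{eq:tree} the sequences $\tau_m$ extend one another; let $\tau$ be their union. Then $A_\tau\sub^*B_m$ for all $m$. Choose $g\in\omega^\omega$ so that
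\[A_\tau\sm g(0)\sub B_0\quad\mbox{and}\quad A_\tau\sm g(m+1)\sub B_m\quad\mbox{for all } m.\]
Every entry $(g',a')$ of $\tau$ is an entry of some $\tau_m$, so $a'\sub^*\Phi(B_m)\sub^*a$. Hence $\tau^\frown(g,a)$ is good. The set $B=A_{\tau^\frown(g,a)}$ is a $g$-sparse subset of $A_\tau$, and therefore has the required properties.
\end{proof}

We fix $\cA$ and $\Phi$ from now on. By (i), $A=^*B$ implies $\Phi(A)=^*\Phi(B)$.

\begin{mydef}\label{3:2}
A \emph{condition} is a triple $p=(B_p,\gamma_p,a_p)$ such that
\[B_p\in\cA,\qquad\gamma_p<\omega_1,\qquad a_p\sub\gamma_p,\qquad a_p=^*\Phi(B_p).\]
The set of conditions is denoted by $\bP$. We write $q\le p$ if
\[B_q\sub B_p,\qquad\gamma_q\ge\gamma_p,\qquad a_q\cap(\gamma_p+1)=a_p.\]
\end{mydef}

This is a partial order on a nonempty set. If $q\le p$ then $a_p\sub a_q$ and $\gamma_p\notin a_q$. Replacing $\gamma_p$ by $\gamma_p+1$ produces a condition below $p$. For $m\in\omega$ put
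\[p^{(m)}=(B_p\sm(m+1),\gamma_p,a_p).\]
This is a condition, and $q\le p$ implies $q^{(m)}\le p^{(m)}$.

\begin{lemma}\label{3:3}
If $p_0\ge p_1\ge\ldots$ then there is $q\le p_0$ such that $q^{(m)}\le p_m$ for every $m\in B_q$.
\end{lemma}

\begin{proof}
Put $a=\bigcup_m a_{p_m}$ and $\gamma=\sup_m\gamma_{p_m}$. Then $a\sub\gamma$, and $a\cap(\gamma_{p_m}+1)=a_{p_m}$ for all $m$. Apply Lemma \ref{3:1}(ii) to the sets $B_{p_m}$ and $a$. If $B$ is the resulting set then $q=(B,\gamma,a)$ works.
\end{proof}

\section{Colouring chains}\label{sec:4}

An \emph{$n$-chain} is a sequence $\bar q=(q_1,\ldots,q_n)$ of conditions with $q_1\ge\ldots\ge q_n$. We associate with it
\[w(\bar q)=\sum_{i=1}^n\chi_{B_{q_i}}\in\linf,\qquad
h(\bar q)=\sum_{i=1}^n\chi_{a_{q_i}}\in\linf(\omega_1),\qquad
\gamma(\bar q)=\gamma_{q_1}.\]
We also write $\bar q^{(m)}$ for the chain $(q_1^{(m)},\ldots,q_n^{(m)})$.

\begin{thm}\label{4:1}
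Let $n\ge1$, and let the $n$-chains be coloured with countably many colours. Then there are $n$-chains $\bar q,\bar r$ of the same colour such that
\[\|w(\bar q)-w(\bar r)\|_\infty\le1\qquad\mbox{and}\qquad
\|h(\bar q)+n\chi_{\{\gamma(\bar q)\}}-h(\bar r)\|_\infty\le1.\]
\end{thm}

The proof uses a notion of smallness for subsets of $\bP^n$. Lemma \ref{4:2} will provide a monochromatic set which is not small, and Lemma \ref{4:3} will find the two chains in it.

For $E\sub\bP^n$ and $q\in\bP$ let $E_q=\{\bar r\in\bP^{n-1}:(q,\bar r)\in E\}$. A subset of the one-point set $\bP^0$ is \emph{small} if it is empty. For $n\ge1$, a set $E\sub\bP^n$ is \emph{small} if for every $p\in\bP$ there is $p'\le p$ such that $E_q$ is small for all $q\le p'$. By induction on $n$, the empty set is small and finite unions of small sets are small.

\begin{lemma}\label{4:2}
Let $n\ge1$, let $E(m)\sub\bP^n$ be small for every $m\in\omega$, and let $p\in\bP$. Then there is an $n$-chain $\bar q$ such that $q_1\le p$ and $\bar q^{(m)}\notin E(m)$ for every $m\in B_{q_n}$.
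\end{lemma}

\begin{proof}
Choose $p\ge p_0\ge p_1\ge\ldots$ so that $E(m)_q$ is small whenever $q\le p_m$. Lemma \ref{3:3} gives $q_1\le p$ such that
\[F(m)=E(m)_{q_1^{(m)}}\]
is small for every $m\in B_{q_1}$. For $n=1$ this is the assertion.

For $n>1$ put $F(m)=\emptyset$ when $m\notin B_{q_1}$. Apply the inductive hypothesis to the sets $F(m)$ and the condition $q_1$, obtaining $(q_2,\ldots,q_n)$. Since $B_{q_n}\sub B_{q_1}$, the chain $(q_1,\ldots,q_n)$ is as required.
\end{proof}

\begin{lemma}\label{4:3}
Let $E$ be a set of $n$-chains which is not small. Then there are $\bar q,\bar r\in E$ such that, for $\gamma=\gamma(\bar q)$, we have $\gamma\in a_{r_i}$ for all $i$ and
\begin{gather*}
B_{q_1}\supseteq B_{r_1}\supseteq B_{q_2}\supseteq\ldots\supseteq B_{q_n}\supseteq B_{r_n},\\
a_{q_1}\sub a_{r_1}\sm\{\gamma\}\sub a_{q_2}\sub\ldots\sub a_{q_n}\sub a_{r_n}\sm\{\gamma\}.
\end{gather*}
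\end{lemma}

\begin{proof}
Call a sequence $\bar s$ of $i\le n$ conditions \emph{promising} if the set of all $\bar t\in\bP^{n-i}$ with $(\bar s,\bar t)\in E$ is not small. The empty sequence is promising. Every promising sequence is an initial segment of a member of $E$, and those of length $n$ belong to $E$.

A \emph{key} for a promising sequence $\bar s$ is a condition $u$ such that
\begin{enumerate}[(a)]
\item $u$ is below the last term of $\bar s$, if $\bar s$ is nonempty;
\item if $\bar s$ has length less than $n$, then for every $u'\le u$ there is $q\le u'$ with $(\bar s,q)$ promising.
\end{enumerate}
A condition below a key is again a key.

Every promising $\bar s$ has a key. For length $n$, take its last term. For smaller length, the definition of smallness gives $u$ satisfying (b). Take $q\le u$ with $(\bar s,q)$ promising. Then $q$ still satisfies (b). It also satisfies (a), because $(\bar s,q)$ is an initial segment of a chain.

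Let $p$ be a key for the empty sequence. Choose $q_1\le p$ such that $(q_1)$ is promising and $\gamma=\gamma_{q_1}>\gamma_p$. Next choose a key $u_1$ for $(q_1)$ with $\gamma_{u_1}>\gamma$. For every condition $u$ with $\gamma_u>\gamma$ put
\[u^*=(B_u,\gamma_u,a_u\bigtriangleup\{\gamma\}).\]
This is an order-preserving involution of the set of all such conditions. Since $u_1\le p$ and $\gamma>\gamma_p$, we have $u_1^*\le p$. So $u_1^*$ is a key for the empty sequence.

Suppose that $u_i$ is a key for $(q_1,\ldots,q_i)$, that $\gamma_{u_i}>\gamma$, and that $u_i^*$ is a key for $(r_1,\ldots,r_{i-1})$. Choose $r_i\le u_i^*$ with $(r_1,\ldots,r_i)$ promising, and a key $v_i$ for this sequence. Then
\[v_i^*\le r_i^*\le u_i\le q_i,\]
so $v_i^*$ is a key for $(q_1,\ldots,q_i)$. If $i<n$, choose $q_{i+1}\le v_i^*$ with $(q_1,\ldots,q_{i+1})$ promising, and a key $u_{i+1}$ for this sequence. Then $u_{i+1}^*\le v_i$, so $u_{i+1}^*$ is a key for $(r_1,\ldots,r_i)$, and the recursion continues.

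We obtain $\bar q,\bar r\in E$ with
\[q_1\ge r_1^*\ge q_2\ge r_2^*\ge\ldots\ge q_n\ge r_n^*.\]
As $r_i^*\le q_1$, we have $\gamma\notin a_{r_i^*}$. Hence $\gamma\in a_{r_i}$ and $a_{r_i^*}=a_{r_i}\sm\{\gamma\}$. The inclusions now follow from the definition of the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4:1}]
Let $c$ be the colouring, with values in $\omega$. For $k\le m<\omega$ and $s\colon m+1\to n+1$ put
\[E(m,s,k)=\{\bar q^{(m)}: c(\bar q)=k,\ w(\bar q)|(m+1)=s\}.\]
Suppose that all these sets are small. Then for every $m$ the finite union $E(m)=\bigcup_{s,k}E(m,s,k)$ is small. Take the chain $\bar q$ given by Lemma \ref{4:2}, and take $m\in B_{q_n}$ with $m\ge c(\bar q)$. Then $\bar q^{(m)}\notin E(m)$, contrary to the definition of $E(m)$.

So some $E(m,s,k)$ is not small. By Lemma \ref{4:3} there are chains $\bar q,\bar r$ of colour $k$ such that $w(\bar q)$ and $w(\bar r)$ both extend $s$, and $\bar q^{(m)},\bar r^{(m)}$ satisfy the conclusion of that lemma.

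The function $w(\bar q)-w(\bar r)$ vanishes on $m+1$. Beyond $m$ it is the sum of the characteristic functions of the pairwise disjoint sets $B_{q_i}\sm(B_{r_i}\cup(m+1))$. This proves the first inequality.

Passing from $\bar q$ to $\bar q^{(m)}$ changes neither $h$ nor $\gamma$. So, with $\gamma=\gamma(\bar q)$, the function $h(\bar r)-n\chi_{\{\gamma\}}-h(\bar q)$ is the sum of the characteristic functions of the pairwise disjoint sets $a_{r_i}\sm(a_{q_i}\cup\{\gamma\})$. This proves the second inequality.
\end{proof}

\section{Good ball, bad space}\label{sec:5}

\begin{thm}\label{5:1}
For every gauge $\theta$ there is a Banach space $X$ with the following properties.
\begin{enumerate}[(i)]
\item $X$ has a subspace $Y$ linearly isometric to $c_0(\omega_1)$ such that $X/Y$ is linearly isometric to a subspace of $\linf$.
\item $B_X$ is $\theta$-homeomorphic to the unit ball of a closed subspace of $\linf$.
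\item Every map $f\colon X\to\linf$ satisfies $\underline m_f(t)\le\overline m_f(s)$ for all $s,t>0$. In particular, $X$ has no Lipschitz, uniform or coarse embedding into $\linf$.
\end{enumerate}
\end{thm}

The space $X$ will be the $c_0$-sum of spaces $X_n$ built from $n$-chains. Lemma \ref{5:3} shows that they embed into $\linf$ worse and worse. Lemma \ref{5:4} controls their balls independently of $n$.

Fix $n\ge1$. Let $N_n\sub\linf$ consist of $0$ and all functions
\[w=\sum_{i=1}^n\chi_{B_i},\qquad\mbox{where } B_1\supseteq\ldots\supseteq B_n\mbox{ belong to }\cA.\]
The sets $B_i=\{w\ge i\}$ are determined by $w$, so we may define
\[H_n(w)=\sum_{i=1}^n\chi_{\Phi(B_i)}\in\linf(\omega_1),\qquad H_n(0)=0.\]
Let $Q\colon\linf(\omega_1)\to\linf(\omega_1)/c_0(\omega_1)$ be the quotient map.

\begin{lemma}\label{5:2}
The map $H_n$ is $n$-Lipschitz, and $Q\circ H_n$ is $1$-Lipschitz.
\end{lemma}

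\begin{proof}
Let $w\ne w'$ be in $N_n$. Then $d=\|w-w'\|_\infty$ is an integer with $1\le d\le n$. The functions $H_n(w)$ and $H_n(w')$ take values in $[0,n]$, so their distance is at most $n$. This proves the first assertion. It also proves the second when one of $w,w'$ is zero, since then $d=n$.

Otherwise let $B_i$ and $B_i'$ be the sets defining $w$ and $w'$. For $i\le n-d$ we have $B_{i+d}\sub B_i'$, so $\Phi(B_i')\sub^*\Phi(B_{i+d})$ by Lemma \ref{3:1}(i). Summing over these $i$, and bounding each of the remaining $d$ terms by $1$, we get $H_n(w')\le H_n(w)+d$ outside a finite set. By symmetry, $\|QH_n(w)-QH_n(w')\|\le d$.
\end{proof}

Put $Z_n=\cF(N_n)$. This space is linearly isometric to a subspace of $\linf$. Let $L_n\colon Z_n\to\linf(\omega_1)$ be the operator with $L_n\circ\delta=H_n$. By Lemma \ref{5:2},
\begin{equation}\label{eq:norms}
\|L_n\|\le n,\qquad\|QL_n\|\le1.
\end{equation}
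Let $\eps_n=\theta(1/n)$ and $D_n=n\eps_n$. Then $0<\eps_n\le1$ and $D_n\to\infty$. Define
\[X_n=\{(h,z)\in\linf(\omega_1)\oplus Z_n:\ h-\eps_nL_nz\in c_0(\omega_1)\}.\]
This is a closed subspace of the direct sum.

\begin{lemma}\label{5:3}
Every map $f\colon X_n\to\linf$ satisfies $\underline m_f(D_n)\le\overline m_f(1)$.
\end{lemma}

\begin{proof}
For an $n$-chain $\bar q$, the functions $h(\bar q)$ and $H_n(w(\bar q))$ differ at finitely many points only. Therefore
\[y(\bar q)=\big(\eps_nh(\bar q),\,\delta(w(\bar q))\big)\qquad\mbox{and}\qquad
x(\bar q)=y(\bar q)+\big(D_n\chi_{\{\gamma(\bar q)\}},\,0\big)\]
belong to $X_n$. They are at distance $D_n$ from each other.

Let $C=\overline m_f(1)$, and suppose that $\underline m_f(D_n)>C$. Write $f_j$ for the coordinates of $f$. For every $\bar q$ there are $j\in\omega$, $\eta\in\{-1,1\}$ and a rational number $b$ such that
\[\eta f_j(y(\bar q))<b\qquad\mbox{and}\qquad b+C<\eta f_j(x(\bar q)).\]
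Colour $\bar q$ by one such triple $(j,\eta,b)$, and let $\bar q,\bar r$ be the chains given by Theorem \ref{4:1}. Then
\[\|x(\bar q)-y(\bar r)\|\le\max\{\eps_n,1\}=1.\]
Since the two chains have the same colour, $\eta f_j(x(\bar q))-\eta f_j(y(\bar r))>C$. This contradicts the definition of $C$.
\end{proof}

\begin{lemma}\label{5:4}
There is a positively homogeneous map $\sigma_n\colon Z_n\to\linf(\omega_1)$ such that
\begin{enumerate}[(a)]
\item $(\sigma_n(z),z)\in X_n$ and $\|\sigma_n(z)\|\le\|z\|$ for all $z\in Z_n$;
\item $\|\sigma_n(z)-\sigma_n(z')\|\le2\theta(\|z-z'\|)$ for all $z,z'\in B_{Z_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We truncate $L_nz$ at the level $\|z\|$ and rescale:
\[\sigma_n(z)(\xi)=\eps_n\max\big\{-\|z\|,\ \min\{(L_nz)(\xi),\|z\|\}\big\},\qquad\xi<\omega_1.\]
This map is positively homogeneous, and $\|\sigma_n(z)\|\le\eps_n\|z\|$. By \eqref{eq:norms}, for every $\eta>0$ there are only finitely many $\xi$ with $|(L_nz)(\xi)|>\|z\|+\eta$. Hence $\sigma_n(z)-\eps_nL_nz\in c_0(\omega_1)$, and (a) follows.

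Maxima and minima of $n$-Lipschitz functions are $n$-Lipschitz, so $\sigma_n$ is $D_n$-Lipschitz by \eqref{eq:norms}. For $z,z'\in B_{Z_n}$ and $t=\|z-z'\|$ we thus have
\[\|\sigma_n(z)-\sigma_n(z')\|\le\min\{D_nt,\,2\eps_n\}.\]
If $t\le1/n$ then $D_nt=nt\,\theta(1/n)\le\theta(t)$ by concavity. If $t\ge1/n$ then $\eps_n\le\theta(t)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{5:1}]
Let
\[X=\Big(\bigoplus_{n\ge1}X_n\Big)_{c_0},\qquad
Y=\Big(\bigoplus_{n\ge1}c_0(\omega_1)\Big)_{c_0},\qquad
Z=\Big(\bigoplus_{n\ge1}Z_n\Big)_{c_0}.\]
Then $Y$ is linearly isometric to $c_0(\omega_1)$, and $Z$ is linearly isometric to a subspace of $\linf$. We write elements of $X$ as pairs $(h,z)$, where $h=(h_n)_n$ and $z=(z_n)_n\in Z$. We identify $y\in Y$ with $(y,0)$.

For $z\in Z$ put $\sigma(z)=(\sigma_n(z_n))_n$. By Lemma \ref{5:4}, the pair $(\sigma(z),z)$ belongs to $X$ and has norm $\|z\|$, and $\sigma$ is $\theta$-continuous on $B_Z$.

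\medskip

(i) The operator $(h,z)\mapsto z$ has kernel $Y$ and maps $B_X$ onto $B_Z$. So $X/Y$ is linearly isometric to $Z$.

\medskip

(ii) The map
\[\Psi\colon Y\oplus Z\to X,\qquad\Psi(y,z)=(y+\sigma(z),z),\]
is a positively homogeneous bijection with inverse $(h,z)\mapsto(h-\sigma(z),z)$. Both $\Psi$ and $\Psi^{-1}$ are $\theta$-continuous on bounded sets.

By Lemma \ref{2:1} there is a positively homogeneous Lipschitz bijection, with a Lipschitz inverse, from $W=J\oplus Z$ onto $Y\oplus Z$. Its composition with $\Psi$ satisfies the assumptions of Lemma \ref{2:3}. Hence $B_X$ and $B_W$ are $\theta$-homeomorphic. The space $W$ is linearly isometric to a closed subspace of $\linf\oplus\linf=\linf$.

\medskip

(iii) Given $f$, $s$ and $t$, choose $n$ with $t/D_n\le s$. Define $g\colon X_n\to\linf$ by $g(x)=f(tx/D_n)$. By Lemma \ref{5:3},
\[\underline m_f(t)\le\underline m_g(D_n)\le\overline m_g(1)\le\overline m_f(s).\]
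As noted at the start of section \ref{sec:2}, this rules out uniform and coarse embeddings. Lipschitz embeddings are a special case of uniform ones.
\end{proof}

The space $c_0(\omega_1)$ is embeddable by Lemma \ref{2:1}. So parts (i) and (iii) answer Question \ref{q:2}.

\begin{cor}\label{5:5}
Lipschitz, uniform and coarse embeddability into $\linf$ are not three-space properties. All three fail for some twisted sum of $c_0(\omega_1)$ and a subspace of $\linf$.
\end{cor}

\section{On spaces of continuous functions}\label{sec:6}

The space in Theorem \ref{5:1} cannot be of the form $C(K)$. To see this we use a result of Braga \cite[Theorem 1.7]{Br}, which builds on \cite{Ka11}. It states that a Banach space $X$ is embeddable whenever there is a uniformly continuous $f\colon X\to\linf$ with $\underline m_f(t)>0$ for some $t>0$.

\begin{thm}\label{6:1}
For a compact space $K$, the space $C(K)$ is embeddable if and only if its unit ball embeds uniformly into $\linf$.
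\end{thm}

\begin{proof}
Necessity is clear. For the converse, let $g$ be a uniform embedding of the ball, and put
\[f(x)=\big(g(\cos x),\,g(\sin x)\big),\qquad x\in C(K).\]
Then $f$ is uniformly continuous. If $\|x-y\|=\pi$ then $|x-y|$ takes the value $\pi$ at some point of $K$. At that point the unit vectors $(\cos x,\sin x)$ and $(\cos y,\sin y)$ are opposite. So $\|\cos x-\cos y\|\ge\sqrt2$ or $\|\sin x-\sin y\|\ge\sqrt2$. Since $g^{-1}$ is uniformly continuous, $\underline m_f(\pi)>0$, and Braga's theorem applies.
\end{proof}

Adding countably many isolated points to a separable compact space gives a separable space $K$, so $C(K)$ is still isometric to a subspace of $\linf$. Adding $\omega_1$ points can destroy even the weakest of the properties considered here.

\begin{thm}\label{6:2}
There are a compact space $K$ and a separable closed subspace $L\sub K$ such that $K\sm L$ consists of $\omega_1$ isolated points and the unit ball of $C(K)$ does not embed uniformly into $\linf$.

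Consequently, uniform embeddability of the unit ball into $\linf$ is not a three-space property.
\end{thm}

\begin{proof}
Take $X$, $Y$ and $Z$ from the proof of Theorem \ref{5:1}. Let $L=B_{X^*}\cap Y^\perp$, with the weak$^*$ topology. This is a copy of $B_{Z^*}$, so it is a continuous image of $B_{\linf^*}$. The latter is weak$^*$ separable by Goldstine's theorem, so $L$ is separable.

For $n\ge1$ and $\xi<\omega_1$ define $e^*_{n,\xi}\in B_{X^*}$ by $e^*_{n,\xi}(h,z)=h_n(\xi)$. Let $\Gamma$ be the set of these functionals and put $K=L\cup\Gamma$. For $y\in Y$ and $\eta>0$, only finitely many members of $\Gamma$ have absolute value greater than $\eta$ at $y$. So every weak$^*$ accumulation point of $\Gamma$ lies in $L$, and $K$ is compact. Evaluation at the unit vectors of $Y$ shows that the points of $\Gamma$ are isolated in $K$.

Since $\|(h,z)\|=\max\{\|h\|,\|z\|\}$, the set $K$ is norming, and $X$ is isometric to a subspace of $C(K)$. Hence $C(K)$ is not embeddable. By Theorem \ref{6:1}, its ball does not embed uniformly into $\linf$.

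Finally, the restriction operator $C(K)\to C(L)$ has kernel $c_0(\Gamma)$, which is embeddable by Lemma \ref{2:1}. Its range $C(L)$ is isometric to a subspace of $\linf$ because $L$ is separable.
\end{proof}

\end{document}
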